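# Causal sets from causal triangulations: exact statistics and a persistent foliation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Causal dynamical triangulations (CDT) and causal set theory both build spacetime from discrete causal relations. We compare them in two dimensions by studying the causal set obtained when each vertex of a CDT is retained with probability $p$. We prove that its longest chains measure the foliation time between their endpoints, with exponential error bounds that are uniform as $p\to0$. Order and number therefore determine the foliation, and there is no twin paradox. We also compute the interval statistics exactly. As $p\to 0$, the mean number of links above an element tends to $7\zeta(3)/2$, and the ordering fraction of intervals tends to $93\zeta(5)/(56\zeta(3))-3/4$. The coarse-grained causal order of CDT is thus not that of any smooth spacetime.

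---

**Introduction and overview** — The White Paper [1] argues that different approaches to quantum gravity are converging. It is a survey and states no theorem. For CDT [2] and causal sets [3] it records shared ingredients: causality, discreteness and Monte Carlo methods. It also points out that little is known about how discrete approaches relate in the continuum, or whether they share a universality class. Here we make this comparison rigorously in two dimensions.

The vertices of a causal triangulation, ordered by directed paths of timelike edges, form a causal set. This order displays the foliation, since every link advances time by one unit. For a special family of cylinders, Martin and Cleaver [4] recently reconstructed the whole triangulation from it. That is a statement about the lattice scale. A regular flat lattice also displays its slices, yet its sparse random subsets approximate Minkowski space and forget them.

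We ask what survives random decimation, the usual coarse-graining of causal sets [5]. We find that: (i) the foliation survives at every scale and can be read off from the abstract order (Theorem 1); (ii) the same is true for closed universes of finite volume (Theorem 2); (iii) the abundances and ordering fractions of intervals are exactly computable and are not those of a manifold (Theorem 3).

The status of the foliation is an old question. Simulations in $2+1$ dimensions suggest that it can be dispensed with [6]. On the other hand, the Hamiltonian of two-dimensional CDT is that of projectable Hořava–Lifshitz gravity [7]. As the review [8] discusses, one must then ask whether quantities defined on slices are observables or artifacts of a gauge choice. Our observables make no reference to slices.

We use the known branching-process and transfer-matrix descriptions of CDT [2,9–11], and block arguments in the tradition of first-passage percolation [12]. Related probabilistic work treats undirected distances in causal maps [13] and longest directed paths in bipolar-oriented triangulations [14]. To our knowledge, the decimated causal order of CDT has not been analyzed before.

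*scope:* All results concern pure gravity in two dimensions, with the usual positive (Wick-rotated) weights and the order defined by timelike edges.

**Causal order and coarse-graining**

We first work in an infinite half-plane. Its vertices are the pairs $(s,i)$ with $s\in\mathbb Z$ and $i\ge0$, and $t(s,i)=s$ is the foliation time.

The strip between slices $s$ and $s+1$ is an infinite word in two letters: $\triangle$, a triangle with its spacelike edge on the lower slice, and $\triangledown$, a triangle with its spacelike edge on the upper slice. There is a timelike edge $(s,i)\to(s+1,j)$ whenever some prefix of the word, possibly empty, contains $i$ letters $\triangle$ and $j$ letters $\triangledown$. All letters are independent and fair. Each triangle thus has weight $1/2$, which is the critical coupling of CDT [2]. Exchanging the two letters reverses time and preserves the law.

Write $x\prec y$ if a directed path leads from $x$ to $y$. Retain each vertex independently with probability $p\in(0,1]$, and call the induced order $\mathcal C_p$. Its discreteness scale is $p^{-1/2}$ lattice units, so the lattice is removed by letting $p\to0$.

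A vertex has $1+\xi$ outgoing edges, where the variables $\xi$ are independent and $\mathbb P(\xi=k)=2^{-k-1}$. The future of $k$ consecutive vertices meets each later slice in an interval, and the law of this future does not depend on the starting position. Its size after $s$ steps obeys
$$X_0=k,\qquad X_{s+1}=1+\xi_1+\dots+\xi_{X_s}.$$
Hence $\mathbb EX_s=k+s$ and $\operatorname{Var}X_s=2ks+s(s-1)$. For $k=1$, iterating $\mathbb E[\omega^{X_{s+1}}\mid X_s]=\omega(2-\omega)^{-X_s}$ gives $\mathbb E\,\omega^{X_s}=\omega/(s+1-s\omega)$. Therefore, for integers $j\ge0$ and $s\geq1$,
$$\mathbb P(X_s>j)=\Big(\frac{s}{s+1}\Big)^j\ge e^{-j/s}.\tag{1}$$

**Causal diamonds**

For $x\prec y$, let $[x,y]$ be the diamond $\{z:x\preceq z\preceq y\}$, together with the record of which of its vertices are retained. Timelike edges do not cross, so the diamond is the region between a leftmost and a rightmost path from $x$ to $y$. A diamond $D$ of height $t$ is described by $t$ finite words. If it has $N(D)$ triangles, then it has $V(D)=N(D)/2+t-1$ vertices other than its two tips.

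Let $D_t=[(0,0),(t,0)]$. The following identity underlies all our results.

**Lemma.** *For every vertex $x$, every $t\ge1$ and every nonnegative function $F$,*
$$\mathbb E\sum_{y\succ x,\ t(y)-t(x)=t}F([x,y])=(t+1)\,\mathbb E F(D_t).\tag{2}$$
*The triangulation of $D_t$ has the law*
$$\mathbb P(D_t=D)=(t+1)\,2^{-t-N(D)}.\tag{3}$$

*Proof.* Let $\gamma$ be a path from $x$ to $y$, and read upward the letters immediately to its right. Another path can leave $\gamma$ to the right only in a strip where this letter is $\triangledown$. It can return only in a strip where the letter is $\triangle$. Conversely, a $\triangledown$ followed directly by a $\triangle$ provides such a detour. So $\gamma$ is the rightmost path of $[x,y]$ exactly when these letters are $\triangle^a\triangledown^{t-a}$ for some $0\le a\le t$.

Thus $D_t=D$ if and only if the $t$ words begin with those of $D$ and continue with one of these $t+1$ patterns. This proves (3).

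Number the outgoing edges of each vertex $0,1,\dots,\xi$ from the left. An edge has a $\triangledown$ on its left exactly when its number is positive. By the mirror argument, $\gamma$ is the leftmost path of $[x,y]$ exactly when its edge numbers satisfy
$$k_1=\dots=k_a=0,\qquad k_{a+1},\dots,k_t\ge1$$
for some $0\le a\le t$. Such paths from $x$ are in bijection with the vertices $y$ in (2).

The path with prescribed edge numbers exists with probability $2^{-k_1-\dots-k_t}$. Given that it exists, the letters to its right are independent and fair, so $[x,y]$ has the law of $D_t$. For each of the $t+1$ values of $a$, these probabilities sum to one. This proves (2). ∎

**Proper time and the foliation**

Let $L(x,y)$ be the largest number of retained vertices on a directed path from $x$ to $y$, not counting $x$. For $x,y\in\mathcal C_p$ this is the number of links in a longest chain, so it depends only on the abstract order. For a Poisson sprinkling of Minkowski space, it is asymptotically proportional to proper time [15,16].

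**Theorem 1.** *There are constants $c_p$, with $\tfrac12\sqrt p\le c_p\le5\sqrt p$, that have the following property. For each $\varepsilon>0$ there are $C,\kappa>0$, depending only on $\varepsilon$, such that for every $p\in(0,1]$, every vertex $x$ and every $\tau\ge1$, with probability at least $1-Ce^{-\kappa\tau}$,*
$$\big|L(x,y)-c_p\,(t(y)-t(x))\big|\le\varepsilon\,c_p\,(t(y)-t(x))\tag{4}$$
*holds simultaneously for all $y\in\mathcal C_p$ with $y\succ x$ and $t(y)-t(x)\ge\tau/\sqrt p$.*

The statement includes points $y$ on the very edge of the future of $x$.

*Proof.* Take $\varepsilon<1$, and write $\tau_t=\sqrt p\,t$ and $L_t=L((0,0),(t,0))$. Let $M_k(t)$ be the largest number of retained vertices on a path of duration $t$ that starts in a given set of $k$ consecutive vertices. The starting vertex is not counted. Note that $L_t\le M_1(t)$ when the starting vertex is $(0,0)$.

*Step 1: moments.* The mean number of $n$-element chains of $\mathcal C_p$ above $x$ and within time $t$ is
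$$p^n\sum_{\substack{t_i\ge1\\ t_1+\dots+t_n\le t}}\prod_{i}(t_i+1)\le(2p)^n\binom{t+n}{2n}\le\frac{(8\tau_t^2)^n}{(2n)!}.\tag{5}$$
The last bound uses that the binomial coefficient vanishes for $n>t$. It follows that
$$\mathbb Ee^{M_1(t)}\le\cosh(\sqrt{8e}\,\tau_t)\le e^{5\tau_t}.$$
If we start from $t$ consecutive vertices, the mean number of choices for the first element of the chain is at most $2\tau_t^2$. For $\tau_t\ge1$ we obtain
$$\mathbb Ee^{M_t(t)}\le1+2e\tau_t^2e^{5\tau_t}\le e^{8\tau_t},\qquad \mathbb EL_t\le5\tau_t,\qquad\mathbb EL_t^2\le300\,\tau_t^2.\tag{6}$$
The last two bounds follow from Jensen's inequality, which gives $\mathbb Ee^{L_t/\tau_t}\le e^5$.

Concatenating paths at the boundary shows that $L_{t+t'}$ is at least the sum of independent copies of $L_t$ and $L_{t'}$. By superadditivity,
$$c_p:=\lim_t\frac{\mathbb EL_t}{t}=\sup_t\frac{\mathbb EL_t}t\le5\sqrt p .$$

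*Step 2: a good scale.* Fix $\eta>0$ and an integer $t_0$ with $\tau_{t_0}\geq1$. Choose $\delta>0$ and an integer $\nu\ge2$ such that
$$2\delta/\varepsilon+1200/(\nu\varepsilon^2)\le\eta .$$
Put $t_j=\nu^jt_0$ and $b_j=\mathbb EL_{t_j}/\tau_{t_j}$. The sequence $b_j$ is nondecreasing and lies in $[0,5]$. So $b_{j+1}-b_j\le\delta$ for some $j<\lceil5/\delta\rceil$. Set $t_*=t_{j+1}$, $\tau_*=\tau_{t_*}$ and $b=b_{j+1}$.

We have $L_{t_*}\ge\Sigma$, where $\Sigma$ is a sum of $\nu$ independent copies of $L_{t_j}$. The difference has mean at most $\delta\tau_*$. Also $\mathbb E\Sigma\le b\tau_*$ and $\operatorname{Var}\Sigma\le300\tau_*^2/\nu$. The Markov and Chebyshev inequalities give
$$\mathbb P\big(L_{t_*}>(b+\varepsilon)\tau_*\big)\le\eta.\tag{7}$$

*Step 3: from one pair of endpoints to many.* Fix an integer $q\ge14/\varepsilon$, and take $t_0$ divisible by $q$. Put $s=t_*/q$ and $T=t_*-2s$. Since $b+2\varepsilon\le7$, we have $(b+\varepsilon)\tau_*\le(b+2\varepsilon)\tau_T$.

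Call a set of $T$ consecutive vertices a *window*. Consider the window $\{0,\dots,T-1\}$ on slice $s$. Let $M=M_T(T)$ be its associated maximum, and let $X$ be the size of its future on slice $s+T$. For an integer $R\geq1$, the following three events are independent, because they concern disjoint sets of strips:

- the future of $(0,0)$ contains the window;
- $M>(b+2\varepsilon)\tau_T$ and $X\le RT$;
- the past of $(t_*,0)$ contains the first $RT$ vertices of slice $s+T$.

By (1) and time reversal, the first and third have probabilities at least $e^{-q}$ and $e^{-Rq}$. Together the three events force $L_{t_*}>(b+\varepsilon)\tau_*$. Using (7) and $\mathbb EX=2T$, we conclude that
$$\mathbb P\big(M>(b+2\varepsilon)\tau_T\big)\le \frac2R+e^{(R+1)q}\eta=:\eta'.\tag{8}$$

*Step 4: the upper tail.* The future of a window after time $T$ is covered by $Z=\lceil X/T\rceil$ consecutive windows, which we call its children. Since $\mathbb EX^2\le7T^2$, we have $\mathbb EZ\le3$ and $(\mathbb EZ^2)^{1/2}\le4$.

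Suppose that $4\le4\beta\le\tau_T$. Then (6) and Jensen's inequality give $\mathbb Ee^{4\beta M/\tau_T}\le e^{32\beta}$. Split according to the event in (8), and apply Hölder's inequality with exponents $2,4,4$:
$$\mu:=\mathbb E\big[Z\,e^{\beta(M/\tau_T-b-3\varepsilon)}\big]\le3e^{-\beta\varepsilon}+4e^{8\beta}(\eta')^{1/4}.$$

We now fix the constants. Choose $\beta\ge1$ so that the first term is at most $1/4$. Choose $R$, and then $\eta$, so that the second term is at most $1/4$. Finally let $t_0$ be the least multiple of $q$ with $\tau_{t_0}\ge8\beta$. Then $\tau_T\ge4\beta$ and $\mu\le1/2$. Moreover
$$\tau_*\le\nu^{\lceil5/\delta\rceil}(8\beta+q),$$
a bound that depends on $\varepsilon$ but not on $p$.

Start from a window containing $x$ and form its tree of descendants. Every path from $x$ of duration $kT$ passes through a line of descent $A_0,\dots,A_k$. It therefore contains at most $\sum_{i<k}M(A_i)$ retained vertices after $x$. Given all earlier strips, the pair $(Z,M)$ of a window always has the same law. Hence
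$$\mathbb E\sum_{A_0,\dots,A_k}\ \prod_{i<k}e^{\beta(M(A_i)/\tau_T-b-3\varepsilon)}=\mu^k\le2^{-k}.$$
Markov's inequality with $k=\lceil t/T\rceil$ yields
$$\mathbb P\big(M_1(t)\ge(b+3\varepsilon)\sqrt p\,(t+T)\big)\le2^{-t/T}.\tag{9}$$
Since also $L_t\le t$, this shows that
$$b\sqrt p\le c_p\le(b+3\varepsilon)\sqrt p.\tag{10}$$

*Step 5: the lower tail.* The variable $L_t$ is at least a sum of $k=\lfloor t/t_*\rfloor$ independent copies of $L_{t_*}$. The exponential Markov inequality, together with (6) and the bound $e^{-y}\le1-y+y^2/2$ for $y\ge0$, gives
$$\mathbb P\big(L_t\le k(b-\varepsilon)\tau_*\big)\le e^{-k\varepsilon^2/600}.$$
Combine this with (9), (10) and the uniform bound on $\tau_*$. After renaming $\varepsilon$, we obtain
$$\mathbb P\big(|L_t-c_pt|>\varepsilon\tau_t\big)\le Ce^{-\kappa\tau_t}\qquad\text{for all }t\text{ and }p,\tag{11}$$
where $C$ and $\kappa$ depend only on $\varepsilon$.

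*Step 6: the lower bound on $c_p$.* Let $\sigma\ge1$ be the first time at which the future of a vertex contains a retained vertex. Then $\mathbb P(\sigma>t)=\mathbb E(1-p)^{X_1+\dots+X_t}$, with $X_0=1$. Iterating the one-step generating function gives $(1-p)^t/u_{t+1}$, where $u_0=u_1=1$ and $u_{r+1}=2u_r-(1-p)u_{r-1}$. Thus
$$\mathbb P(\sigma>t)=\frac{2(1-p)^t}{(1+\sqrt p)^{t+1}+(1-\sqrt p)^{t+1}}\le2(1-\sqrt p)^t,$$
and $\mathbb E\sigma\le2/\sqrt p$.

Build a chain by moving repeatedly to an earliest retained vertex in the future. The waiting times are independent copies of $\sigma$, so $\liminf M_1(t)/t\ge\sqrt p/2$ almost surely. By (9) and (10), $c_p+3\varepsilon\sqrt p\geq\sqrt p/2$ for every $\varepsilon$. Hence $c_p\ge\sqrt p/2$.

*Step 7: all endpoints.* Whether $y$ is retained is independent of the rest of $[x,y]$, and it changes $L(x,y)$ by one. So (2), (11) and Step 6 bound the mean number of retained $y$ at height $t$ that violate (4) by
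$$C'p(t+1)e^{-\kappa'\sqrt p\,t}.$$
The sum over $t\ge\tau/\sqrt p$ is at most $C''e^{-\kappa'\tau/2}$, uniformly in $p$. ∎

**Closed universes**

The same conclusion holds at finite volume, with the same constant $c_p$. Let $\mathbb P_\ell$ be the following standard measure [9–11]. The initial slice is a cycle of $\ell$ vertices. Every vertex has an independent number of children, distributed as $\xi$, and the children in cyclic order form the next slice. Each vertex is joined to its children and to the next vertex after them. We stop at extinction or at a prescribed time.

A rooted triangulation with $N$ triangles has probability $2^{-N}$. The ensembles with fixed volume or fixed boundary lengths are obtained by conditioning.

**Theorem 2.** *For all $\varepsilon,B>0$ there is a constant $K$ with the following property. Let $n\ge2$, and let $\mathbb Q\le n^B\,\mathbb P_\ell$ be a probability measure on triangulations with at most $n$ vertices. For every $p$, with probability at least $1-1/n$, the estimate (4) holds for all pairs $x\prec y$ such that:*

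- *$t(y)-t(x)\ge K\log n/\sqrt p$;*
- *every slice from $t(x)$ to $t(y)$ has at least $(K\log n)^2/\sqrt p$ vertices.*

For example, the uniform causal triangulation of the sphere is $\mathbb P_1$ conditioned to have $n$ vertices [11]. This event has probability of order $n^{-3/2}$. Heights and typical slice lengths are then of order $\sqrt n$, so the theorem applies once the causal set has $pn\gg(\log n)^4$ elements.

*Proof.* Put $h=\lceil K\log n/\sqrt p\rceil$ and $w=(K\log n)^2/\sqrt p$. We may assume $h\le n$, since otherwise there are no such pairs.

In the half-plane, call the future of a vertex *bad* in either of two cases: some vertex at a height in $[h,2h]$ violates (4), or one of its first $2h$ slices has more than $w$ vertices. By (1), (2) and (11), for large $K$ this has probability at most
$$6Cn^{2-\kappa K}+2n^{1-K/5}\le n^{-B-3}.$$

Under $\mathbb P_\ell$, fix a vertex $x$ by its time and position, and condition on the slices up to its own. Lift the triangulation to the universal cover and reveal the future of $x$ strip by strip. As long as its size does not exceed the length of the slice, it projects injectively. Its offspring numbers and retention variables are then independent. We may therefore couple it to a half-plane future so that the two agree, with the same values of $L(x,\cdot)$, for as long as this condition holds.

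There are at most $n^2$ choices of time and position. With $\mathbb Q$-probability at least $1-1/n$, none of the coupled futures is bad. On this event, (4) holds for every pair at time separation in $[h,2h]$ whose slices all have at least $w$ vertices.

For a longer pair, cut an optimal path into pieces with durations in $[h,2h]$. Each piece is optimal between its own endpoints, so adding the estimates gives (4). ∎

**Links and dimension**

Let $n_m(p)$ be the mean number of $y\in\mathcal C_p$ above a given vertex $x$ with exactly $m$ elements of $\mathcal C_p$ strictly between them. Thus $n_0$ counts links. These interval abundances are a standard test of manifoldlikeness [17].

For $m\ge2$, define the ordering fraction $r_m(p)$ as the mean total number of related pairs inside these intervals, divided by $\binom m2n_m(p)$.

**Theorem 3.** *In the half-plane, let $0<u<1$ and define $z$ and $\theta>0$ by $z=1-p(1-u)=1/\cosh^2\theta$. Then*
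$$\sum_{m\ge0}n_m(p)\,u^m=p\sum_{t\ge1}(t+1)^2\,z^{t/2-1}\,\frac{\sinh\theta}{\sinh((t+1)\theta)}.\tag{12}$$
*As $p\to0$, for each fixed $m\geq 0$ and $m\geq2$ respectively,*
$$n_m(p)\to\frac72\zeta(3)\approx4.207,\qquad r_m(p)\to\frac{93\,\zeta(5)}{56\,\zeta(3)}-\frac34\approx0.683 .$$

*Proof.* Put
$$g=\frac{\sqrt z}2,\qquad S_k=\frac{\sinh k\theta}{\sinh\theta},\qquad f(\omega)=\frac g{1-g\omega}.$$
We will use $S_{k+1}=S_k/g-S_{k-1}$ and $S_{a+1}S_{b+1}-S_aS_b=S_{a+b+1}$.

*Abundances.* Give weight $g$ to each letter and a further weight $\omega$ to each $\triangledown$. The words with $j$ letters $\triangle$ then have total weight $g^{-1}f(\omega)^{j+1}$. Starting from a slice with $j$ edges, the generating function for the number of edges $k$ strips later is therefore $H_k(\omega)f^k(\omega)^j$. Here $f^k$ is the $k$-th iterate, and induction gives
$$f^k(\omega)=\frac{S_k-\omega S_{k-1}}{S_{k+1}-\omega S_k},\qquad H_k(\omega)=g^{-k}\prod_{r=1}^kf^r(\omega)=\frac{g^{-k}}{S_{k+1}-\omega S_k}.$$

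Write $\alpha_k=H_k(0)=g^{-k}/S_{k+1}$ and $\varphi_k=f^k(0)=S_k/S_{k+1}$. The total weight of $k$ strips joining a tip to a slice with $j$ edges is $\alpha_k\varphi_k^{\,j}$, in either time direction. In particular $\sum_Dg^{N(D)}=\alpha_t$, where the sum is over diamonds of height $t$. By (3),
$$\mathbb Ez^{V(D_t)}=(t+1)\,z^{t/2-1}/S_{t+1}.$$
By (2), $\sum_mn_mu^m=p\sum_t(t+1)\,\mathbb Ez^{V(D_t)}$. This proves (12).

As $p\to0$ we have $\theta^2\sim p(1-u)$, and (12) is a Riemann sum in $\tau=(t+1)\theta$. It converges to $A/(1-u)$, where
$$A=\int_0^\infty\frac{\tau^2\,d\tau}{\sinh\tau}=\frac72\zeta(3).$$
For power series with nonnegative coefficients, convergence on $(0,1)$ implies convergence of the coefficients. So $n_m(p)\to A$.

*Ordering fraction.* Let $Y(D)$ be the number of unrelated pairs of vertices in $D$. A vertex $b$ on a later slice than $a$ is unrelated to $a$ exactly when it lies strictly left of the leftmost path from $a$ in $D$, or strictly right of the rightmost one.

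We count the first case, with $a$ on slice $s\geq1$ and $b$ on slice $s+k$, where $k\geq0$ and $v=t-s-k\ge1$. Suppose that $a$ has $i$ spacelike edges on its left and $j$ on its right. Its leftmost outgoing edge splits the word of the strip in two. The left part consists of $i$ blocks $\triangledown\cdots\triangledown\triangle$, each of weight $f(\omega)$. The right part is an arbitrary word with $j$ letters $\triangle$.

After $k$ strips, the numbers $(i',j')$ of edges on the two sides of the leftmost path therefore have generating function
$$f^k(\omega)^i\,H_k(\omega')f^k(\omega')^j .$$
There are $i'$ choices for $b$. Closing the diamond at both ends gives the total weight
$$\sum_{i,j\ge0}\alpha_s\varphi_s^{\,i+j}\,\alpha_v\,\big[\omega\,\partial_\omega f^k(\omega)^i\big]_{\omega=\varphi_v}H_k(\varphi_v)\,\varphi_{k+v}^{\,j}
=\frac{\alpha_s\alpha_{k+v}\,\varphi_s\varphi_v\,(f^k)'(\varphi_v)}{(1-\varphi_s\varphi_{k+v})^3}.$$
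Here we used $\alpha_vH_k(\varphi_v)=\alpha_{k+v}$. Now
$$(f^k)'(\varphi_v)=\frac{S_{v+1}^2}{S_{k+v+1}^2},\qquad 1-\varphi_s\varphi_{k+v}=\frac{S_{t+1}}{S_{s+1}S_{k+v+1}},$$
so the weight equals $g^{-t}S_sS_{s+1}S_vS_{v+1}/S_{t+1}^3$.

For $k>0$ the second case contributes the same amount. For $k=0$ each pair has already been counted once. Hence
$$(t+1)\,\mathbb E\big[Yz^{V}\big]=\frac{(t+1)^2z^{t/2-1}}{S_{t+1}^3}\sum_{\substack{s,v\ge1\\ s+v\le t}}(2-\delta_{s+v,t})\,S_sS_{s+1}S_vS_{v+1},\tag{13}$$
where $Y$ and $V$ are evaluated on $D_t$.

Multiply (13) by $\theta^6$ and sum over $t$. Since $\sinh a\sinh b\le\sinh(a+b)$, the terms are bounded by a constant times $\theta\tau^4/\sinh\tau$. By dominated convergence the sum tends to
$$I=2\int_0^\infty\frac{\tau^2J(\tau)}{\sinh^3\tau}\,d\tau,$$
where
$$J(\tau)=\iint_{\substack{a,b\ge0\\ a+b\le\tau}}\sinh^2a\,\sinh^2b\;da\,db=\frac{\tau^2+\tau\sinh\tau\cosh\tau-2\sinh^2\tau}{8}.$$

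Let $A'=\int_0^\infty\tau^4\,d\tau/\sinh\tau=\frac{93}2\zeta(5)$. Integration by parts, using $(1/\sinh)''=1/\sinh+2/\sinh^3$, gives
$$\int_0^\infty\frac{\tau^4\,d\tau}{\sinh^3\tau}=6A-\frac{A'}2,\qquad\int_0^\infty\frac{\tau^3\cosh\tau\,d\tau}{\sinh^2\tau}=3A .$$
So $I=(7A-A'/2)/4$.

Let $y_m=(1-r_m)\binom m2n_m$ be the mean total number of unrelated pairs in the $m$-element intervals above $x$. By (2),
$$\sum_{m\ge2}y_mu^{m-2}=p^3\sum_t(t+1)\,\mathbb E\big[Yz^{V-2}\big]\longrightarrow\frac{I}{(1-u)^3}.$$
Thus $y_m\to\binom m2I$, and $r_m\to1-I/A=A'/(8A)-3/4$, as claimed. ∎

**Linking the two approaches**

In Minkowski space, proper time is additive only along straight lines. By Theorem 1, the chain length in $\mathcal C_p$ is asymptotically additive along every causal route:
$$L(x,y)+L(y,z)=(1+o(1))\,L(x,z)$$
for well-separated elements $x\prec y\prec z$. Twins who part and meet again have aged equally.

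The same estimate recovers simultaneity. If $z$ is an element well to the future of both $x$ and $x'$, then with high probability
$$\Big|\frac{L(x,z)-L(x',z)}{c_p}-\big(t(x')-t(x)\big)\Big|\le\varepsilon\,\big(2t(z)-t(x)-t(x')\big).$$
Up to the choice of unit $c_p$, the first term is computed from the order alone. In Minkowski space its value would depend at leading order on the observer $z$. Here all observers agree.

Theorem 3 gives an independent obstruction to a smooth description. Consider a Poisson sprinkling of density $\rho$ in a smooth, strongly causal spacetime of dimension $d\ge2$. The mean number of links above $x$ is
$$\rho\int_{J^+(x)}e^{-\rho\,\mathrm{vol}[x,y]}\,dy .$$
Rescale normal coordinates at $x$ by $\rho^{1/d}$. By Fatou's lemma, the lower limit as $\rho\to\infty$ is at least the corresponding Minkowski integral. That integral is infinite, because the orbits of the Lorentz group have infinite volume. Another application of Fatou's lemma gives the same divergence for any ensemble of such spacetimes.

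In CDT this mean tends to $7\zeta(3)/2$. No smooth spacetime, and no mixture of smooth spacetimes, reproduces it at high density. This fits the known tension between finite valency and Lorentz invariance [18].

Some simpler tests miss the difference. As $p\to0$ with $\tau_t$ fixed, the mean chain count on the left of (5) tends to $\tau_t^{2n}/(2n)!$. This is exactly the value for a truncated light cone in flat two-dimensional spacetime. The ordering fraction of intervals does detect the difference. The Myrheim–Meyer relation [15,19]
$$r=\frac{\Gamma(d+1)\,\Gamma(d/2)}{2\,\Gamma(3d/2)}$$
assigns to the limit in Theorem 3 the dimension $d\approx1.57$. By contrast, the two-dimensional causal set model of [20] is dominated by orders that approximate Minkowski space, for which $r=1/2$.

**Conclusions** In two dimensions, the comparison between CDT and causal sets has a definite outcome. Coarse-grained CDT is a causal set with finite mean valency and exactly known interval statistics, and its order determines the time foliation at every scale. By the standard of causal set theory, where geometry is whatever order and number determine, the foliation is physical. The large-scale behavior of CDT therefore differs from that of manifoldlike causal sets.

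We have not determined $c_p$, nor proved that $c_p/\sqrt p$ converges as $p\to0$. The uniform estimates above do not require this. We also prove nothing about higher dimensions. There, the number of links and the additivity of longest chains after decimation are defined in the same way, and they offer a test of the foliation that uses only the causal order.
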